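\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Transp}{Transp}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
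\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title[Geometrically reductive group schemes]{When is a geometrically reductive group scheme linear?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a radical torus to every geometrically reductive group scheme, not assumed smooth or connected, over an arbitrary base. The group scheme acts faithfully on a vector bundle exactly when this torus is isotrivial. Over a quasi-compact base, the criterion extends to group schemes with graded unipotent radical and no vanishing component.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, an \emph{$S$-group} is an affine, flat, finitely presented group scheme over a scheme $S$. It is \emph{linear} if it has a monomorphism to $\GL(\cE)$ for some vector bundle $\cE$ on $S$. A torus is \emph{isotrivial} if a finite \'etale cover of $S$ splits it.

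Following work of Grothendieck on tori \cite[XI.4.6]{SGA3} and of Thomason \cite{Th}, Gille proved that a reductive $S$-group is linear if and only if its radical torus is isotrivial \cite{Gi}. Here reductive means smooth with connected reductive geometric fibers. Zhao then determined the largest linear quotient of a reductive group over a connected noetherian ring \cite{Z}.

We deal with the larger class of \emph{geometrically reductive} $S$-groups in the sense of Alper \cite{A}. Two parts of this class are already understood. A smooth geometrically reductive group is an extension of a finite \'etale group by a reductive one \cite[9.7.6]{A}, so that Gille's theorem applies to its neutral component. For a linearly reductive group, Alper, Hall and Rydh showed that it is an extension of a finite flat group by a reductive one, that it is linear \'etale locally, and that it is linear if $S$ is normal, noetherian and has the resolution property \cite[\S 19]{AHR}.

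In general no such d\'evissage exists. There may be no reductive subgroup with finite quotient, even after a faithfully flat base change (Example \ref{ex_nolevi}), and the root datum of the reduced fibers may jump \cite{PY}. We construct nevertheless an $S$-torus $\rad(G)$ whose fiber at a geometric point $\bar s$ is the radical of the reductive group $(G_{\bar s})^0_{\rm red}$. It is the usual radical when $G$ is reductive, but in general it comes with no map to $G$. The short form of our result is as follows.

\begin{theorem}\label{thm_main}
Let $G$ be a geometrically reductive group over an arbitrary scheme $S$. The following are equivalent:

\smallskip
(i) the torus $\rad(G)$ is isotrivial;

\smallskip
(ii) $G$ is linear;

\smallskip
(iii) $G$ is a closed subgroup of $\GL(\cE)$ for some vector bundle $\cE$.

\smallskip
\noindent When $S$ is affine, one can take $\cE$ free.
\end{theorem}

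In particular $G$ is linear whenever $S$ is normal and locally noetherian, or $\rad(G)$ has rank at most one. Also, linearity depends only on the restriction of $G$ to $S_{\rm red}$.

The complete version (Theorem \ref{thm_complete}) goes beyond reductivity. It covers the $S$-groups whose fibers have a graded unipotent radical and which have no vanishing component, provided that $S$ is quasi-compact or $G$ is smooth. None of these three hypotheses can be dropped (Examples \ref{ex_sharp}). Over a connected noetherian base, we also show that the common kernel of all representations is a torus and that the quotient by it is linear (Theorem \ref{thm_quotient}). The last section treats the resolution property.

The representations are built by the Borel--Weil method. Locally for the fppf topology, $G$ has a maximal torus and a flag scheme $G/P$ which is proper and flat, with possibly non-reduced fibers. We induce from $P$ a module which is functorial in the choice of the torus, so that the local representations glue. This replaces the twisting argument of \cite{Gi}; for a reductive group, the basic modules used here induce to the algebras of Tits \cite{Ti}. The properness of $G/P$ is a form of $\Theta$-reductivity \cite{AHH}. The absence of vanishing components is a weak form of purity, whose role for groups with linearly reductive fibers is pointed out in \cite[\S 19]{AHR}. Graded unipotent radicals come from non-reductive invariant theory \cite{BDHK}.

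\section{Definitions and basic facts}

\subsection{Notation}\label{ss_notation}

(a) A \emph{partition} of $S$ is a decomposition into open and closed subschemes. Ranks of bundles, tori and covers are only required to be locally constant, so linearity and isotriviality can be checked on the members of a partition. We write $D=\GG_m^r$, with character and cocharacter lattices $X^*$ and $X_*$ and automorphism group $\GL_r(\ZZ)$. For a homomorphism $\iota:D\to G$ and a point $g$ of $G$, we put ${}^g\iota=\mathrm{int}(g)\circ\iota$.

\smallskip\noindent
(b) Let $H$ be an affine algebraic group over an algebraically closed field $k$. We put $H_1=H^0_{\rm red}$ and denote by $\overline H=H_1/R_u(H_1)$ its reductive quotient. When a geometric point $\bar s:\Spec(k)\to S$ is given, $H$ stands for $G_{\bar s}$.

\smallskip\noindent
(c) A cocharacter $\lambda$ of an $S$-group $G$ defines closed, finitely presented subgroups $Z_G(\lambda)$, $U_G(\lambda)$ and $P_G(\lambda)=U_G(\lambda)\rtimes Z_G(\lambda)$, compatibly with base change \cite[\S 2.1]{CGP}. The first is the centralizer of $\lambda$. The second consists of the $g$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$, and has connected fibers. Over a field, multiplication
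\begin{equation}\label{eq_cell}
U_H(-\lambda)\times Z_H(\lambda)\times U_H(\lambda)\longrightarrow H
\end{equation}
is an open immersion, whether or not $H$ is smooth \cite[2.1.8]{CGP}.

A function $f$ has \emph{degree} $n$ if $f(\lambda(t)g\lambda(t)^{-1})=t^nf(g)$. The algebra $\cO(U_G(\lambda))$ is locally generated by finitely many elements of positive degree.

\smallskip\noindent
(d) Let $P\subset G$ be a closed $S$-subgroup. By Artin's theorem \cite[Tag 04S6]{St}, $G/P$ is an algebraic space; it is separated, flat and finitely presented. A finite locally free $P$-module $Q$ defines a $G$-equivariant vector bundle $\cL(Q)$ on $G/P$. Its direct image on $S$ is
\[
\Ind_P^G(Q)=\{f:G\to Q \mid f(xp)=p^{-1}f(x)\},
\]
on which $G$ acts by left translation.

\subsection{Admissible groups}

An $S$-group $G$ is \emph{geometrically reductive} if, over each affine open subset of $S$ and for each surjection $A\to A'$ of $G$-algebras, every element of $(A')^G$ has a positive power which lifts to $A^G$ \cite[\S 9]{A}. This property is stable under base change.

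\begin{definition}
(1) A group $H$ as in (b) is \emph{graded} if some cocharacter of $H_1$ has only positive weights on $\Lie R_u(H_1)$.

(2) An $S$-group $G$ has \emph{no vanishing component} if, for every local $S$-scheme $S'$, every nonempty open and closed subscheme of $G_{S'}$ meets the closed fiber.

(3) An $S$-group is \emph{admissible} if it has no vanishing component and its geometric fibers are graded.
\end{definition}

These conditions are stable under base change. The group $H$ is graded if $H_1$ is reductive, or is a parabolic subgroup of a reductive group. Condition (2) holds if the fibers are connected. It also holds if $\cO(G)$ is locally projective, since a nonzero projective module over a local ring has nonzero reduction.

\begin{lemma}\label{lem_geomred}
A geometrically reductive $S$-group $G$ is admissible, and $H_1$ is reductive for each geometric fiber $H$.
\end{lemma}

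\begin{proof}
Since $H/H_1$ is finite, $H_1$ is geometrically reductive \cite[9.4.1]{A}, hence reductive \cite[9.7.5]{A}.

Suppose that $S$ is local and that a nonempty open and closed $C\subset G$ misses the closed fiber. We may assume that $S=\Spec(V)$, where $V$ is a valuation ring with algebraically closed fraction field $K$. The image of $C$ in $S$ is a quasi-compact open subset, hence is $\Spec V[1/\pi]$ for a nonzero non-unit $\pi$. Localizing at $\sqrt{\pi V}$ and dividing by $\bigcap_n\pi^nV$, we may assume that $V$ has rank one.

Call a connected component of $G_K$ \emph{bounded} if its closure meets the closed fiber. The unbounded components are open and closed in $G$, and $C$ contains one of them. If $C_1,C_2$ are bounded, the product of their schematic closures is flat over $V$ with nonempty closed fiber, so $C_1C_2$ is bounded. Thus the bounded components form a subgroup of $\pi_0(G_K)$.

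Choose $g\in G(K)$ in an unbounded component, and put
\[
A=\{(a,a')\in\cO(G)\times\cO(G)\mid a'(x)=a(xg)\text{ on }G_K\}.
\]
This is a $G$-algebra for left translation, and $A^G$ is the diagonal copy of $V$. Let $f\in\cO(G)$ be the idempotent which vanishes exactly on the unbounded components. The function $f(xg)$ on $G_K$ vanishes on all bounded components, so it extends to an idempotent $f'\in\cO(G)$ which is zero on the closed fiber. Let $A'$ be the image of $A$ under restriction to the closed fiber. Then $(f,f')\in A$ maps to the invariant idempotent $(1,0)\in A'$, which does not lift to $A^G$. This is a contradiction.
\end{proof}

\begin{example}\label{ex_nolevi}
Let $k$ be algebraically closed of characteristic $p>0$ and let $S=\Spec k[\epsilon]/(\epsilon^2)$. Take a reductive $k$-group $L$, a finite-dimensional representation $V$, and a Hochschild cocycle $z$ with nonzero class in $H^2(L,V)$, for instance that of $\SL_2(W_2(k))\to\SL_2(k)$ \cite[A.6]{CGP}. The cocycle $\epsilon z$ has values in the Frobenius kernel $V[F]$. It defines an extension $G$ of $L_S$ by $V[F]_S$, which is geometrically reductive. A reductive subgroup with finite quotient would split this extension and make $\epsilon z$ a coboundary. So there is none, even after a faithfully flat base change.
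\end{example}

\subsection{Properness}

The first lemma is standard; we recall the argument for algebraic spaces.

\begin{lemma}\label{lem_hensel}
Let $Y$ be a separated algebraic space of finite type over a henselian local ring $R$. Let $C$ be an open and closed subspace of the closed fiber which is proper. Then $C$ is the closed fiber of an open and closed subspace of $Y$ which is proper over $R$.
\end{lemma}

\begin{proof}
Chow's lemma \cite[Tag 089J]{St} gives a proper surjection $Y'\to Y$ with $Y'$ open in a projective $R$-scheme $\overline{Y'}$. The preimage of $C$ is open and closed in the closed fiber of $\overline{Y'}$. By proper base change, it lifts to an open and closed $Y''\subset\overline{Y'}$. A closed subset of a proper $R$-space which misses the closed fiber is empty. Hence $Y''\subset Y'$, and the closed images of $Y''$ and $Y'\smallsetminus Y''$ in $Y$ are disjoint. The first image is the required subspace.
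\end{proof}

\begin{lemma}\label{lem_proper}
Let $G$ have no vanishing component and let $B\subset G$ be a closed $S$-subgroup. If $(G/B)_s$ is proper, then $G/B$ is proper over a neighborhood of $s$.
\end{lemma}

\begin{proof}
By a limit argument and \'etale descent, we may assume that $S$ is henselian with closed point $s$. Apply Lemma \ref{lem_hensel} to the whole closed fiber. The complement of the resulting subspace has an open and closed preimage in $G$ which misses the closed fiber. So it is empty.
\end{proof}

\subsection{Linear representations}\label{ss_linear}

We use two facts from \cite[Lemmas 2.2 and 2.3]{Gi}. Over an affine base, $\GL(\cE)$ is a closed subgroup of some $\GL_n$. A group scheme which becomes linear over a finite locally free cover is linear.

\section{Maximal tori and the radical}

\subsection{Flatness}

Let $G$ be an $S$-group. By a theorem of Romagny \cite[Th.~1.2.2]{R}, the functor $\Hom(D,G)$ is a scheme, flat and locally of finite presentation over $S$. The monomorphisms form an open subscheme of it, and they are closed immersions. We need the following complement.

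\begin{lemma}\label{lem_flat}
(1) For homomorphisms $\iota,\iota':D\to G$, the transporter $\Transp(\iota,\iota')=\{g\mid {}^g\iota=\iota'\}$ is a closed subscheme of $G$, flat and finitely presented over $S$.

(2) For each cocharacter $\lambda$ of $G$, the groups $Z_G(\lambda)$, $U_G(\lambda)$ and $P_G(\lambda)$ are flat.
\end{lemma}

\begin{proof}
We may assume that $S=\Spec(R)$ is noetherian.

(1) The transporter is the fixed scheme of the action $t\cdot g=\iota'(t)g\iota(t)^{-1}$ of $D$, so it is closed. We prove flatness at a point $x$. After a flat local base change, $R$ is local with algebraically closed residue field $k$, and $x\in G(k)$. Put $H=G_k$ and $d=\dim H$.

Write $\cO(G)=R[X_1,\dots,X_n]/J$, where the $X_i$ are $D$-eigenvectors vanishing at $x$. The group $G$ is flat, and $H$ is a local complete intersection \cite[VII$_B$.5.5.1]{SGA3}. So $J$ is generated near $x$ by $n-d$ eigenvectors $f_j$. Choose $\lambda\in X_*$ vanishing on no nonzero weight of the $X_i$ or the $f_j$. For $\varepsilon\in\{+,0,-\}$, let $n_\varepsilon$ and $m_\varepsilon$ count the $X_i$ and the $f_j$ whose degree for $\lambda$ has sign $\varepsilon$. Let $G^{[\varepsilon]}\subset G$ be the locus where the $X_i$ of the two other signs vanish. Then $G^{[0]}$ is the transporter.

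Near $x$, the fiber $G^{[\varepsilon]}_k$ is defined in $\mathbb A_k^{n_\varepsilon}$ by the $m_\varepsilon$ equations of sign $\varepsilon$, since the others restrict to zero. Hence
\[
\dim_x G^{[\varepsilon]}_k\geq n_\varepsilon-m_\varepsilon.
\]
Left translation by $x^{-1}$ identifies these three fibers with $U_H(\iota\lambda)$, $Z_H(\iota\lambda)$ and $U_H(-\iota\lambda)$. By \eqref{eq_cell}, their dimensions add up to $d=\sum_\varepsilon(n_\varepsilon-m_\varepsilon)$. So the three inequalities are equalities. The $m_0$ equations of $G^{[0]}$ in $\mathbb A^{n_0}_R$ therefore form a regular sequence on the closed fiber at $x$, and $G^{[0]}$ is flat at $x$.

(2) The centralizer is a transporter. For $U_G(\lambda)$, repeat the argument with $\iota=\iota'=\lambda$ and $x=1$, taking the $X_i$ in the augmentation ideal. The $f_j$ then have no constant term. Near $x$, the group $U_G(\lambda)=G^{[+]}$ is thus defined in $\mathbb A_R^{n_+}$ by $m_+$ equations, which form a regular sequence on the closed fiber. So $U_G(\lambda)$ is flat along the unit section. Its non-flat locus is closed and stable under $\GG_m$, which contracts $U_G(\lambda)$ to the unit section. Hence this locus is empty.
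\end{proof}

Let $\iota:D\to G$ be a homomorphism. We view each $\lambda\in X_*$ as a cocharacter of $G$. By the lemma, the $D$-weight spaces of $\cO(U_G(\lambda))$ are finite locally free. Locally on $S$, the pair $(G,\iota)$ comes from a connected noetherian base. So every point of $S$ has a neighborhood on which all the formal characters $\ch\cO(U_G(\lambda))$ are constant.

\subsection{Frames}

From now on, $G$ is admissible. A \emph{frame} of $G$ is a closed embedding $\iota:D\to G$ whose image $T$ is a maximal torus in every geometric fiber. For $\lambda\in X_*$ we put $B(\lambda)=U_G(\lambda)\rtimes T$.

We say that $\lambda$ is \emph{good} at $\bar s$ if $Z_H(\lambda)=Z_H(T)$ and $H/B(\lambda)_{\bar s}$ is proper. The second condition means that the connected solvable group $U_{H_1}(\lambda)\rtimes T$ is a Borel subgroup of $H_1$. Every frame of $H$ has a good cocharacter. Indeed, since $H$ is graded, the $\lambda$ with positive weights on $\Lie R_u(H_1)$ are the lattice points of a nonempty open cone. It suffices to take one which vanishes on no nonzero weight of a finite set of eigenvectors generating $\cO(H)$.

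\begin{proposition}\label{prop_frames}
(1) Frames exist fppf locally on $S$.

(2) Let $\iota,\iota'$ be frames and let $\bar s$ be a geometric point. Over a flat, finitely presented neighborhood of $\bar s$, we have $\iota'={}^g(\iota\circ a)$ with $a\in\GL_r(\ZZ)$ and $g(\bar s)\in H_1(k)$.

(3) Given a frame and $\lambda\in X_*$, the locus where $\lambda$ is good is open and closed. Over this locus, $Z_G(\lambda)=Z_G(T)$, the group $Z_G(T)/T$ is finite locally free, and $G/B(\lambda)$ and $G/P_G(\lambda)$ are proper.
\end{proposition}

\begin{proof}
Consider first any closed embedding $\iota:D\to G$ with image $T$, and any $\lambda$ such that $G/B(\lambda)$ has a proper fiber at $s$. By Lemmas \ref{lem_flat} and \ref{lem_proper}, $G/B(\lambda)$ is proper near $s$, and then so is its image $G/P_G(\lambda)$. We have closed immersions
\begin{equation}\label{eq_cartan}
Z_G(T)/T\subset Z_G(\lambda)/T\subset G/B(\lambda).
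\end{equation}
The first two spaces are flat and finitely presented, with affine fibers. Hence they are finite locally free near $s$. In particular $\iota$ is a frame near $s$.

(1) By Romagny's theorem, a frame of $H$ extends to a closed embedding over a flat, finitely presented neighborhood of $\bar s$. Apply the above to a good cocharacter.

(2) The maximal tori of $H_1$ are conjugate, so such a relation holds at $\bar s$. It extends because the transporter is flat.

(3) Let $\mu$ be good at a given point. In all nearby fibers, $B(\mu)$ has the dimension of a Borel subgroup. There, $G/B(\lambda)$ has proper fiber exactly where $U_G(\lambda)$ and $U_G(\mu)$ have the same dimension. By flatness, this locus is open and closed. On it, $\lambda$ is good exactly where the first two terms of \eqref{eq_cartan} have the same rank, and then they coincide.
\end{proof}

Thus the rank $r$ is locally constant. After a partition we assume that it is constant.

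\begin{proposition}\label{prop_closed}
Every monomorphism $\rho:G\to G'=\GL(\cE)$ is a closed immersion.
\end{proposition}

\begin{proof}
We may assume that $G$ has a frame and that $\lambda$ is good everywhere. The map $U_G(\lambda)\to U_{G'}(\rho\lambda)$ is unramified, so it is surjective on conormal modules at the unit section. Both algebras are generated in positive degrees, so this map is a closed immersion. So is $T\to Z_{G'}(\rho\lambda)$, and hence so is the restriction of $\rho$ to $B=B(\lambda)$.

It follows that $G\to G'\times G/B$, $g\mapsto(\rho(g),gB)$, is a closed immersion, as one checks after the base change $G\to G/B$. Since $G/B$ is proper, $\rho$ is a proper monomorphism.
\end{proof}

\subsection{Weyl groups}

Given a frame, let $W^0_{\bar s}\subset W_{\bar s}\subset\GL_r(\ZZ)$ be the images of the normalizers of $T$ in $H_1(k)$ and in $H(k)$. The first is the Weyl group of $\overline H$, and it is normal in the second. Since $H(k)=H_1(k)N_H(T)(k)$, there is a natural surjective homomorphism
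\[
c:H(k)\to W_{\bar s}/W^0_{\bar s},
\]
with kernel $H_1(k)Z_H(T)(k)$. If $\lambda$ is good, $c$ identifies $\pi_0(H/P_H(\lambda))$ with $W_{\bar s}/W^0_{\bar s}$.

\begin{proposition}\label{prop_weyl}
The groups $W_{\bar s}$ and $W^0_{\bar s}$ are locally constant on $S$, and $c$ is locally constant on $G$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is good everywhere. Put $P=P_G(\lambda)$, $Z=Z_G(T)$ and $Y=G/P$. The condition $g^{-1}Tg\subset P$ defines a closed subscheme of $G$, which descends to the fixed space $Y^T\subset Y$. For such a $g$, the composite
\[
D\xrightarrow{\ {}^{g^{-1}}\iota\ }P\longrightarrow Z
\]
lands in $T$, because $Z/T$ is finite. It defines an endomorphism of $D$, which depends only on $gP$ because $T$ is central in $Z$. This gives a locally constant function on $Y^T$.

In a geometric fiber, the maximal tori of $P$ are conjugate. So every fixed point is $nP$ with $n\in N_H(T)(k)$, and the value of our function there is $w^{-1}$, where $w$ is the image of $n$ in $W_{\bar s}$. Thus $Y^T$ is a disjoint union of open and closed subspaces $Y^w$, $w\in\GL_r(\ZZ)$, and the image of $Y^w$ in $S$ is the locus where $w\in W_{\bar s}$. Since $Y^T$ is proper, these loci are closed and form a locally finite family. They are also open, being the images of the flat schemes $\Transp(\iota,\iota\circ w)$. So we may assume that $W_{\bar s}=W$ is constant.

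Fix $\bar s$. By Lemma \ref{lem_hensel}, over an \'etale neighborhood of $\bar s$ there is a decomposition $Y=\coprod_{\gamma\in W/W^0_{\bar s}}Y_\gamma$ lifting that of $Y_{\bar s}$ into connected components. After shrinking, $Y^w\subset Y_{wW^0_{\bar s}}$ for all $w$, and the fibers of $Y$ have constant dimension $d$.

Let $\bar t$ be another geometric point. If $w\in W^0_{\bar t}$, then $Y^w$ meets the connected component of the base point of $Y_{\bar t}$, so $w\in W^0_{\bar s}$. Both $W^0_{\bar t}$ and $W^0_{\bar s}$ are generated by reflections, and each contains exactly $d$ reflections, since $d$ is the number of positive roots. Hence they are equal. It follows that $c$ takes the value $\gamma$ on the preimage of $Y_\gamma$.
\end{proof}

\subsection{The radical torus}

A frame $\iota$ of $H$ identifies $D$ with a maximal torus of $\overline H$. It therefore gives an embedding $j_\iota:\rad(\overline H)\to D$. The image is the subtorus $D_\iota$ with cocharacter lattice $(X_*)^{W^0}$. Since $H_1(k)$ centralizes $\rad(\overline H)$, we have
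\begin{equation}\label{eq_j}
j_{\iota\circ a}=a^{-1}j_\iota,\qquad j_{{}^g\iota}=c(g)^{-1}j_\iota
\end{equation}
for $a\in\GL_r(\ZZ)$ and $g\in H(k)$.

Now let $\iota,\iota'$ be frames over an $S$-scheme $S'$. By Proposition \ref{prop_weyl}, $D_\iota$ and $D_{\iota'}$ make sense as subtori of $D_{S'}$. The fiberwise isomorphisms $j_{\iota'}j_\iota^{-1}$ are locally constant, by \eqref{eq_j} and Propositions \ref{prop_frames}(2) and \ref{prop_weyl}. So they come from an isomorphism $D_\iota\to D_{\iota'}$ over $S'$. The cocycle condition holds, since it holds on geometric fibers.

\begin{definition}
The \emph{radical torus} $\rad(G)$ is the $S$-torus obtained from the $D_\iota$ by fppf descent.
\end{definition}

Its formation commutes with base change, and its geometric fibers are the tori $\rad(\overline H)$. Each frame over $S'$ gives an embedding $j_\iota:\rad(G)_{S'}\to D_{S'}$. If $G$ is reductive, the maps $\iota\circ j_\iota$ identify $\rad(G)$ with the maximal central subtorus.

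An \emph{invariant family} is a rule attaching a finite set $\Sigma(\iota)\subset X^*$ to each frame of each geometric fiber, subject to the following conditions. We have $\Sigma({}^g\iota)=\Sigma(\iota)$ and $\Sigma(\iota\circ a)=a^*\Sigma(\iota)$, and $\Sigma$ is locally constant along any frame over an $S$-scheme. For example, the weights of a representation of $G$ on a vector bundle form an invariant family.

\begin{lemma}\label{lem_family}
If an invariant family spans $X^*\otimes\QQ$ at every point, then $\rad(G)$ is isotrivial.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the character sheaf of $\rad(G)$. Two frames of $H$ differ by $\GL_r(\ZZ)$ and conjugation under $H_1(k)$. So $j_\iota^*\Sigma(\iota)$ does not depend on $\iota$, by \eqref{eq_j}. These sets form a finite locally constant subsheaf of $\mathcal X$ which spans $\mathcal X\otimes\QQ$. After a partition and a finite \'etale base change, this subsheaf is constant. Then $\mathcal X\otimes\QQ$ is a locally constant quotient of a constant sheaf. After a further partition it is constant, and so is its locally constant subsheaf $\mathcal X$.
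\end{proof}

\section{Flag schemes}

Since $S$ need not be quasi-compact, we require a vanishing theorem which is uniform in the fiber. Let $H$ be an affine algebraic group over an algebraically closed field, with a frame and a good cocharacter $\lambda$. Put
\[
Z=Z_H(T),\quad P=P_H(\lambda),\quad U^-=U_H(-\lambda),\quad Y=H/P.
\]
The \emph{type} of these data is
\[
\tau=\bigl(\lambda,\ W^0,\ \ell,\ \ch\cO(U^-)\bigr),\qquad \ell=\dim_k\cO(Z/T).
\]

Let $\Phi^+$ be the set of roots $\alpha$ of $\overline H$ with $\langle\alpha,\lambda\rangle<0$. The \emph{depth} of $\nu\in X^*$ is
\[
\delta(\nu)=\min_\sigma\,\langle\nu,\sigma\lambda-\lambda\rangle,
\]
where $\sigma$ runs over the reflections of $W^0$; it is $+\infty$ if there are none. The elements $\sigma\lambda-\lambda$ are positive multiples of the coroots $\alpha^\vee$, $\alpha\in\Phi^+$. So $\nu$ is dominant for $\Phi^+$ if and only if $\delta(\nu)\geq0$. The function $\delta$ is superadditive and depends only on $\tau$. For each type we fix $\chi\in X^*$ with $\delta(\chi)>0$. The depth of a $P$-module is the least depth of its weights.

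For $\nu\in X^*$, put
\begin{equation}\label{eq_I}
I_\nu=\{f\in\cO(Z)\mid f(zt)=\nu(t)^{-1}f(z)\text{ for }t\in T\}.
\end{equation}
This is an invertible $\cO(Z/T)$-module. The group $P$ acts on it through $Z$, by left translation. It has dimension $\ell$ and its only weight is $\nu$.

\begin{proposition}\label{prop_vanishing}
(1) The weights of $\Lie U^-$ lie in a finite set depending only on $\tau$.

(2) There is an integer $C\geq1$, depending only on $\tau$, with the following property. For every finite-dimensional $P$-module $Q$ of depth at least $C$, the bundle $\cL(Q)$ is globally generated and has no higher cohomology. It is very ample if $\dim Q=1$.
\end{proposition}

\begin{proof}
The group $B_1=P\cap H_1$ is a Borel subgroup of $H_1$, and $Y_1=H_1/B_1$ is the flag variety of $\overline H$. It is the reduced subscheme of a connected component $Y^0$ of $Y$. The other components are translates of $Y^0$. Let $\cN$ be the ideal of $Y_1$ in $Y^0$. The sheaves $\cN^j/\cN^{j+1}$ are $H_1$-equivariant, so they are the bundles attached to finite-dimensional $B_1$-modules $F_j$. Put $F=\bigoplus_{j\geq0}F_j$.

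By \eqref{eq_cell}, $U^-$ is a $T$-stable affine open subset of $Y^0$, whose reduced subscheme is the big cell of $Y_1$. Filtering $\cO(U^-)$ by the powers of $\cN$ gives
\[
\ch F=\ch\cO(U^-)\cdot\prod_{\alpha\in\Phi^+}(1-e^{-\alpha}).
\]
A reflection $\sigma$ can be written $1-\alpha\otimes\alpha^\vee$, with $\alpha\in X^*$ and $\alpha^\vee\in X_*$, in only finitely many ways. So $\tau$ leaves finitely many possibilities for $\Phi^+$, hence for $\ch F$.

(1) A weight of the cotangent space of $Y$ at the base point is a weight of $F_1$ or of the cotangent space of $Y_1$.

(2) Choose $C_0\geq1$, depending only on $\tau$, such that all weights of $F$ have depth at least $-C_0$. Let $Q\neq0$ have depth at least $C_0$. The $B_1$-modules $Q\otimes F_j$ are filtered by dominant characters. So $\cL(Q)|_{Y^0}$ has a finite filtration whose quotients are line bundles of dominant weight on $Y_1$. These have nonzero sections and, by Kempf's theorem, no higher cohomology \cite[II.2.6, II.4.5]{J}. The same follows for $\cL(Q)$ on $Y^0$, and on $Y$ by translation.

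Let $\psi=(\det I_\chi)^{\otimes C_0}$, a character of $P$ whose weight $C_0\ell\chi$ depends only on $\tau$. The line bundle $L=\cL(\psi)$ is ample on $Y_1$ \cite[II.4.4]{J}, hence on $Y$. It has nonzero sections, so the evaluation $\Ind_P^H(\psi)\to\psi$ is nonzero by Frobenius reciprocity. By homogeneity, $L$ is globally generated.

Let $d=\dim Y$, which is the number of reflections in $W^0$. Suppose that $Q\otimes\psi^{-i}$ has depth at least $C_0$ for $0\leq i\leq d$. Then $H^i(Y,\cL(Q)\otimes L^{-i})=0$ for all $i>0$. We apply Mumford's regularity theorem \cite[Lecture 14]{M} to the direct image of $\cL(Q)$ under the finite morphism defined by $L$. It shows that $\cL(Q)$ is globally generated and that
\[
H^0(\cL(Q)\otimes L^j)\otimes H^0(L)\longrightarrow H^0(\cL(Q)\otimes L^{j+1})
\]
is onto for all $j\geq0$. For $Q=\psi^{d+1}$, we find that $H^0(L^{d+1})^{\otimes n}\to H^0(L^{n(d+1)})$ is onto for all $n\geq1$. So $L^{d+1}$ is very ample.

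Finally choose $C$ such that, if $Q$ has depth at least $C$, then $Q\otimes\psi^{-i}$ has depth at least $C_0$ for $0\leq i\leq 2d+1$. For such a $Q$, the bundle $\cL(Q)$ has no higher cohomology, and it is the tensor product of $L^{d+1}$ with a globally generated bundle. This proves (2).
\end{proof}

\section{The linearity criterion}

Let $G$ be admissible. We denote by $\cI$ the fppf sheaf of frames of $G$ modulo conjugation. It takes the place of the torsor $\mathrm{Isomext}$ in \cite{Gi}, and we call it \emph{isotrivial} if it has a section over a finite \'etale cover of $S$. If $\iota$ is a frame over $S'$ with constant group $W$, then $a\mapsto\iota\circ a$ identifies $\cI_{S'}$ with the constant sheaf $W\backslash\GL_r(\ZZ)$. This follows from Proposition \ref{prop_frames}(2) and the flatness of transporters.

\begin{theorem}\label{thm_complete}
Let $G$ be an admissible $S$-group. Assume that $S$ is quasi-compact, or that $G$ is smooth, or that $(G_{\bar s})^0_{\rm red}$ is reductive for all $\bar s$. The following are equivalent:

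\smallskip
(i) the torus $\rad(G)$ is isotrivial;

\smallskip
(ii) the sheaf $\cI$ is isotrivial;

\smallskip
(iii) $G$ is linear;

\smallskip
(iv) $G$ is a closed subgroup of some $\GL(\cE)$;

\smallskip
(v) $\rad(G)$ is linear.

\smallskip
\noindent When $S$ is affine, one can take $\cE$ free in (iv).
\end{theorem}

By Lemma \ref{lem_geomred}, this contains Theorem \ref{thm_main}.

\begin{proof}
$(i)\Rightarrow(ii)$. We may assume that $\rad(G)=\GG_m^q$. A frame then has a locally constant invariant $(W^0,j)$, where $j:\ZZ^q\to X_*$ is induced by $j_\iota$. Conjugation under $H_1(k)$ does not change the invariant of a frame of $H$. So its $\GL_r(\ZZ)$-orbit is a locally constant function on $S$. After a partition, we assume that this orbit is constant and we fix a representative $(W^0,j)$.

The stabilizer $\Gamma\subset\GL_r(\ZZ)$ of $(W^0,j)$ is finite. Indeed, it fixes $j(\ZZ^q)=(X_*)^{W^0}$ pointwise. It also permutes the finitely many primitive vectors which are negated by a reflection of $W^0$, and these span $X_*\otimes\QQ$ together with $(X_*)^{W^0}$.

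Frames with invariant $(W^0,j)$ exist fppf locally. Let $\cJ\subset\cI$ be the subsheaf generated by their classes. At a geometric point, two such frames differ by $\Gamma$ and conjugation under $H_1(k)$. So $\cJ$ is fppf locally the constant sheaf given by the image of $\Gamma$ in $W\backslash\GL_r(\ZZ)$. Hence $\cJ$ is a finite \'etale cover of $S$, and $\cI$ has a section over it.

\smallskip\noindent
$(ii)\Rightarrow(iii)$. By \S\ref{ss_linear}, we may assume that $\cI$ has a section over $S$. We call a frame over an $S$-scheme \emph{adapted} if it represents this section. Adapted frames exist fppf locally, and any two are fppf locally conjugate.

\smallskip\noindent
\emph{Step 1: the constants.} By Proposition \ref{prop_frames}(3), the loci where the various $\lambda\in X_*$ are good for adapted frames form a countable cover of $S$ by open and closed subsets. After a partition, one $\lambda$ is good everywhere. After another one, the type $\tau$ and the character $\ch\cO(U_G(\lambda))$ are constant. For an adapted frame $\iota$ we write $Z,U,P$, or $Z_\iota,U_\iota,P_\iota$, for the three groups attached to $\lambda$.

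After a last partition, there is an integer $m$ bounding the $\lambda$-weights of $\Lie U_{\bar s}$ for all $\bar s$. If $S$ is quasi-compact, this follows from finite presentation. If $G$ is smooth, these weights are locally constant. If all the groups $H_1$ are reductive, then $-\lambda$ is good as well; we make its type constant and apply Proposition \ref{prop_vanishing}(1) to it.

Let $C$ be the constant of Proposition \ref{prop_vanishing}(2) for $\tau$. Choose generators $\nu_0,\dots,\nu_r$ of $X^*$ of depth at least $C$, for instance a large multiple of $\chi$ and its sums with the elements of a basis.

\smallskip\noindent
\emph{Step 2: a faithful $P$-module.} Let $\iota$ be an adapted frame. The space $G/P$ is proper and flat. Let $Q$ be a finite locally free $P$-module of depth at least $C$. By Proposition \ref{prop_vanishing} and cohomology and base change, $\Ind_P^G(Q)$ is finite locally free and commutes with base change, and the evaluation $\Ind_P^G(Q)\to Q$ is onto.

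Define $I_\nu$ by \eqref{eq_I}, and for $0\leq i\leq r$ put
\[
A_i=\Ind_P^G(I_{\nu_i})=\{f\in\cO(G)\mid f(xut)=\nu_i(t)^{-1}f(x)\text{ for }u\in U,\ t\in T\}.
\]
The evaluation $A_i\to I_{\nu_i}$ is restriction of functions to $Z$. We now let $P$ act on $A_i$ by \emph{right} translation, and we denote the dual $P$-module by $Q_i$. Its only weight is $\nu_i$.

Next, $P$ acts by left translation on $P/Z\cong U$. The functions of degree at most $m$ form a finite locally free $P$-submodule $M\subset\cO(P/Z)$. By the choice of $m$, it generates $\cO(P/Z)$ in each geometric fiber. We put
\[
V=M\oplus Q_0\oplus\dots\oplus Q_r.
\]
This $P$-module is faithful in each geometric fiber. Indeed, let $p$ be a point of $P$, with values in any $k$-algebra, which acts trivially on $V$. It acts trivially on $P/Z$, so $p\in Z$. It also acts trivially by right translation on the quotient $I_{\nu_i}$ of $A_i$. As $I_{\nu_i}$ is an invertible $\cO(Z/T)$-module, $p$ acts trivially on $Z/T$, so $p\in T$. Finally $\nu_i(p)=1$ for all $i$, so $p=1$.

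\smallskip\noindent
\emph{Step 3: the local representation.} The invertible $P$-module $\Psi=\det Q_0$ has positive depth. The set of weights of $V$ is finite and independent of the point and of $\iota$. So we can fix an integer $n$ such that
\[
Q_\iota=\Psi^{\otimes n}\oplus(V\otimes\Psi^{\otimes n})
\]
has depth at least $C$ for every adapted frame $\iota$. Put $\cE_\iota=\Ind_P^G(Q_\iota)$.

Let $N$ be the kernel of this representation in a geometric fiber $H$. Since $\cL(\Psi^{\otimes n})$ is very ample, $N$ acts trivially on $H/P$, so $N\subset P$. Since evaluation is onto, $N$ acts trivially on $Q_\iota$, hence on $V$. So $N=1$. A finitely presented group scheme with trivial geometric fibers is trivial. Therefore $G\to\GL(\cE_\iota)$ is a monomorphism.

\smallskip\noindent
\emph{Step 4: descent.} Suppose that $\iota'={}^g\iota$. Conjugation by $g$ carries $P_\iota/Z_\iota$ to $P_{\iota'}/Z_{\iota'}$, and hence identifies the two modules $M$. Right translation by $g$ identifies the two modules $A_i$. We obtain an isomorphism $\theta_g:Q_\iota\to Q_{\iota'}$ such that
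\[
\theta_g(pv)=(gpg^{-1})\,\theta_g(v),\qquad\theta_{g'g}=\theta_{g'}\theta_g,\qquad\theta_z(v)=zv
\]
for $p\in P_\iota$ and $z\in Z_\iota$. The last identity holds on $A_i$ by the definition of the action. It holds on $M$ because conjugation and left translation by $z$ agree on $P/Z$.

Define a $G$-equivariant isomorphism $\Theta_g:\cE_\iota\to\cE_{\iota'}$ by
\[
(\Theta_gf)(x)=\theta_g\bigl(f(xg)\bigr).
\]
We have $\Theta_{g'g}=\Theta_{g'}\Theta_g$. For $z\in Z_\iota$ we have $(\Theta_zf)(x)=zf(xz)=f(x)$. Since $g$ is determined by $\iota$ and $\iota'$ up to $Z_\iota$, the map $\Theta_g$ depends only on $\iota$ and $\iota'$. These maps therefore glue to an isomorphism $\cE_\iota\to\cE_{\iota'}$ for any two adapted frames over the same scheme, and the cocycle condition holds. By fppf descent, the $\cE_\iota$ come from a vector bundle $\cE$ on $S$ with a faithful action of $G$.

\smallskip\noindent
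$(iii)\Rightarrow(iv)$. This is Proposition \ref{prop_closed}.

\smallskip\noindent
$(iv)\Rightarrow(i)$. The weights of $\cE$ form an invariant family which generates $X^*$, so Lemma \ref{lem_family} applies.

\smallskip\noindent
$(i)\Leftrightarrow(v)$. This is the case of tori \cite[Th.~3.3]{Gi}.

\smallskip
The assertion for affine $S$ follows from \S\ref{ss_linear}.
\end{proof}

The next corollary extends \cite[Cor.~4.3]{Gi} and \cite[Cor.~19.10]{AHR}.

\begin{corollary}
Let $G$ be as in Theorem \ref{thm_complete}. Then $G$ is linear \'etale locally on $S$. It is linear in each of the following cases:

\smallskip
(i) $S$ is locally noetherian and geometrically unibranch;

\smallskip
(ii) $S$ is local and henselian;

\smallskip
(iii) $\rad(G)$ has rank at most one.
\end{corollary}

\begin{proof}
A torus splits \'etale locally \cite[X.4.5]{SGA3}. It is isotrivial in the three cases, by \cite[X.5.16]{SGA3}, \cite[X.4.6]{SGA3} and \cite[\S 2.4]{Gi} respectively.
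\end{proof}

\begin{corollary}
Let $G$ be as in Theorem \ref{thm_complete} and let $S'\to S$ be a universal homeomorphism, for instance $S_{\rm red}\to S$. Then $G$ is linear if and only if $G_{S'}$ is linear.
\end{corollary}

\begin{proof}
The radical commutes with base change, and $S$ and $S'$ have the same \'etale sheaves and the same finite \'etale covers.
\end{proof}

Each of the groups below has a split torus which is maximal in all geometric fibers, and none is linear. They show that no hypothesis of Theorem \ref{thm_complete} can be omitted.

\begin{examples}\label{ex_sharp}
(a) \emph{Vanishing components.} Let $S=\Spec k[x,y]/(xy)$. Let $\Gamma$ be the affine \'etale group obtained from $(\ZZ/2\ZZ)_S$ by removing the nontrivial point over the origin. Let it act on $T=\GG_m^2$ through
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\text{ where }x\neq0,
\qquad
\sigma'=\begin{pmatrix}1&1\\0&-1\end{pmatrix}\text{ where }y\neq0.
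\]
The group $G=T\rtimes\Gamma$ is smooth and affine, and $G^0$ is a split torus. The set of $T$-weights of a representation is constant on $S$, so it is stable under $\sigma$ and $\sigma'$. As $\sigma\sigma'$ has infinite order, this finite set cannot generate the character lattice. So $G$ is not linear, and the same argument applies over any \'etale neighborhood of the origin.

\smallskip\noindent
(b) \emph{An ungraded fiber.} Let $L_x$ be the smooth $k[x]$-group of quadruples $(a,b,c,d)$ with $ad-xbc=1$, multiplied as the matrices $\bigl(\begin{smallmatrix}a&b\\xc&d\end{smallmatrix}\bigr)$. It is $\SL_2$ where $x\neq0$. Its fiber $L_0$ at the origin is $\GG_a^2\rtimes\GG_m$, with weights $\pm2$, and $a$ is a character of $L_0$.

Glue $L_x\times\GG_m$ and $L_y\times\GG_m$ along their fibers at the origin by the automorphism $\varphi(g,z)=(g,a(g)z)$. Milnor patching gives a smooth affine group with connected fibers over the scheme $S$ of (a). The diagonal tori glue to a split torus. The Weyl reflections on the two branches are $(t,z)\mapsto(t^{-1},z)$ and its conjugate $(t,z)\mapsto(t^{-1},t^2z)$ under $\varphi$. Their product has infinite order, and we conclude as in (a).

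\smallskip\noindent
(c) \emph{A base which is not quasi-compact.} Let $k$ have characteristic $p>0$, and let $S$ be the affine $t$-line with one origin $0_n$ for each $n\geq1$. Over the chart containing $0_n$, consider the flat group $\{u^{p^n}=tv\}\subset\GG_a^2$, on which $\GG_m$ acts with weights $1$ and $p^n$. These groups glue through the coordinate $u$ to an $S$-group $U$. The group $G=U\rtimes\GG_m$ is admissible, with radical $\GG_m$. The weight $p^n$ occurs in the Lie algebra of the fiber at $0_n$. So the finite set of weights of a faithful representation would have every $p^n$ as a difference, which is absurd.
\end{examples}

\section{The largest linear quotient}

For reductive groups over an affine base, the following result is due to Zhao \cite[\S 3]{Z}.

\begin{theorem}\label{thm_quotient}
Let $G$ be an admissible group over a connected noetherian scheme $S$. There is a normal subtorus $K\subset G$ such that $G/K$ is linear and every representation of $G$ on a vector bundle is trivial on $K$.
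\end{theorem}

\begin{proof}
The span of an invariant family has constant dimension on $S$, and the union of two invariant families is again one. Choose a family $\Sigma$ whose span has maximal dimension. This span then contains every invariant family. For a frame $\iota$ with image $T$, let $K_T\subset T$ be the largest subtorus on which $\Sigma(\iota)$ is trivial. It depends only on $T$, and $K_{gTg^{-1}}=gK_Tg^{-1}$. Every representation of $G$ on a vector bundle is trivial on $K_T$.

We claim that $K_T$ does not depend on $T$. For a frame of a geometric fiber $H$ and $\lambda\in X_*$, consider the cone spanned by the weights of $\cO(U_H(\lambda))$. It is also spanned by those weights of $(\Lie H)^\vee$ which are negative on $\lambda$. So these cones are strictly convex and finite in number. By the remark after Lemma \ref{lem_flat}, the primitive generators of their extremal rays form an invariant family. Its span contains all weights of $\Lie H$. Hence $K_T$ acts trivially on $\Lie H$, and therefore, being a torus, on $H^0$.

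Thus $Z_G(K_T)$ is open in each fiber of $G$. It is flat by Lemma \ref{lem_flat}, so it is open in $G$. In Proposition \ref{prop_frames}(2), the element $g$ therefore centralizes $K_T$ after shrinking the neighborhood. This proves the claim. The $K_T$ descend to a subtorus $K\subset G$, which is normal by the conjugation formula.

The quotient $G/K$ is affine \cite[VIII.5.1]{SGA3}, flat and finitely presented. It is admissible, because both conditions pass from $G$ to $G/K$. Its maximal tori are locally the $T/K$. So $\Sigma$ gives an invariant family for $G/K$, which spans the rational character space. By Lemma \ref{lem_family} and Theorem \ref{thm_complete}, $G/K$ is linear.
\end{proof}

\section{Equivariant resolution property}

Let $S$ be noetherian. An $S$-group $G$ \emph{satisfies $(RE)$} if every coherent $G$-module on $S$ is an equivariant quotient of a $G$-vector bundle. The reductive case of the next statement is \cite[Th.~6.2]{Gi}.

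\begin{theorem}
Let $S$ be a separated noetherian scheme on which every coherent sheaf is a quotient of a vector bundle. For a geometrically reductive $S$-group $G$, the following are equivalent:

\smallskip
(i) $G$ is linear;

\smallskip
(ii) $\rad(G)$ is isotrivial;

\smallskip
(iii) $G$ satisfies $(RE)$.
\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)$. This is Theorem \ref{thm_main}.

\smallskip\noindent
$(iii)\Rightarrow(i)$. This holds for every $S$-group \cite[VI$_B$.13.5]{SGA3}.

\smallskip\noindent
$(i)\Rightarrow(iii)$. We use Thomason's argument \cite[\S 2]{Th}. By Theorem \ref{thm_main}, $G$ is closed in some $G'=\GL(\cE)$. The quotient $G'/G$ is affine over $S$ \cite[9.4.1]{A}. So for each coherent $G$-module $\cF$, the evaluation $\Ind_G^{G'}(\cF)\to\cF$ is onto. Some coherent $G'$-submodule already maps onto $\cF$. That submodule is a quotient of a $G'$-vector bundle, since the linear reductive group $G'$ satisfies $(RE)$ \cite[Th.~6.2]{Gi}.
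\end{proof}

\end{document}
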